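\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\RR{\mathbb{R}}
\def\FF{\mathcal{F}}
\def\KK{\mathcal{K}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\ptop{\mathrm{top}}
\def\pside{\mathrm{side}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$\medskip}}

\begin{document}
\title{\bf A Short Proof of Complete Convergence for Contact Processes in a Random Environment on $\ZZ^d\times\ZZ^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yao and Chen that the contact process on a half space, with independent and identically distributed infection rates, converges completely in almost every environment. The process and its dual are sent outward together through the same boxes until their clocks nearly meet, and one contour argument joins them. The proof treats all dimensions and all laws of the rates at once, and it needs no asymptotics for passage times.
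\end{abstract}
\noindent{\bf 2000 MR subject classification:} 60K35

\section{Introduction}

This paper gives a short proof of the complete convergence theorem of Yao and Chen \cite{YC}. Let $d\ge1$. We write points of $\ZZ^{d+1}$ as $x=(x_0,\dots,x_d)$, call $x_0$ the height, and identify $\ZZ^d\times\ZZ^+$ with $\HH=\{x:x_0\ge0\}$. Let $\mu$ be any probability measure on $[0,\infty)$. The environment $\lambda=(\lambda_e)$ assigns independent rates with law $\mu$ to the unoriented nearest-neighbor edges. Its law is denoted by $\P^\mu$.

Given $\lambda$, infected sites of $\HH$ recover at rate $1$, and infection crosses an edge $e$ in either direction at rate $\lambda_e$. Write $\P_\lambda$ for the law of this process and $\xi^A_t$ for the infected set at time $t$ when $\xi_0^A=A$. The process survives if $\xi^A_t\ne\emptyset$ for all $t$. The upper invariant measure $\nu_\lambda$ is the limit law of $\xi_t^{\HH}$. With all initial states coupled by the graphical representation, put
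$$\rho_\lambda(A):=\P_\lambda(\xi^x\text{ survives for some }x\in A).$$
For finite $A$ this is $\P_\lambda(\xi^A\text{ survives})$.

For constant rates on $\ZZ^d$, complete convergence is due to Bezuidenhout and Grimmett \cite{BG}, whose method is related to that of Barsky, Grimmett and Newman \cite{BGN} for half-space percolation. Chen and Yao \cite{CY} treated the contact process on percolation clusters of $\HH$, and Yao and Chen \cite{YC} treated general $\mu$. Yao \cite{Y} surveys these two papers, which contain the only earlier proofs in this setting that we know of. The result is the following.

\begin{thm}\label{t:main}
There is a set $\Omega_0$ of environments with $\P^\mu(\Omega_0)=1$ such that, for all $\lambda\in\Omega_0$ and all $A\subseteq\HH$,
\begin{equation}\label{e:main}
\xi^A_t\Rightarrow\rho_\lambda(A)\,\nu_\lambda+(1-\rho_\lambda(A))\,\delta_\emptyset\qquad\text{under $\P_\lambda$, as }t\to\infty .
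\end{equation}
Here $\rho_\lambda(A)$ may be replaced by $\P_\lambda(\xi^A\text{ survives})$ for all finite $A$. For each fixed infinite $A$, it may be so replaced for almost every $\lambda$.
\end{thm}

\noindent{\bf Remark.} In \cite{YC} the weight is written as $\P_\lambda(\xi^A\text{ survives})$ for all $A$. For infinite sets that depend on $\lambda$, this needs the correction made above. Indeed, let $\mu=(1-p)\delta_0+p\delta_a$, with $p<1$ and $a$ so large that $\nu_\lambda\neq\delta_\emptyset$, and let $A$ be the set of sites all of whose edges have rate $0$. Since $A$ is infinite, $\xi^A$ survives almost surely, and yet $\xi^A_t\Rightarrow\delta_\emptyset$. As (\ref{e:main}) identifies the limit for every $A$, it gives the formula of \cite{YC} in every case in which that formula is true.\medskip

Section 2 collects standard tools. Section 3 proves a block condition, and Section 4 uses it to connect a fixed finite set to itself over any long time. Section 5 deduces Theorem \ref{t:main}.

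The proof in \cite{YC} obtains its block conditions by three separate arguments, according to the nature of $\mu$. It then uses a law of large numbers for passage times from \cite{CY}, closes the routes into loops, and renormalizes a second time to adjust the time of return. Two observations replace these steps. First, if a seed may appear on any one of many successive hyperplanes, then only the probability of reaching a hyperplane matters. There is no need to count infected sites on the boundary of a box, and the three cases disappear. Second, the infection need not be led back to its starting point. We move the process, started at time $0$, and its dual, started at time $t$, outward together. Each step shortens the time between them by a bounded amount. So along every route they come close in both space and time, unless the route fails first.

The other ingredients are borrowed. Seeds, steering, the square-root trick, and the choice of a box whose top and sides are both likely to be reached come from \cite{BGN,BG}. The use of purely spatial blocks under the annealed law, and the assembly of a flat box from tall ones, come from \cite{CY,YC}; our Proposition \ref{p:block} is a weak form of their block condition. Joining the process to its dual is the classical route to complete convergence, and the last step of our proof adapts the criterion in \cite[Part I, Theorem 1.12]{L}. The contour count is the usual one for oriented percolation \cite{D}. No result of \cite{BG,CY,YC} is assumed.

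\section{Preliminaries}

We place the environment and the graphical representation (see \cite{L}) on all of $\ZZ^{d+1}\times\RR$. Each site carries a Poisson process of deaths of rate $1$. Each edge $e$ carries its rate $\lambda_e$ and two Poisson processes of arrows of that rate, one in each direction. A \emph{path} runs forward along time-lines without meeting a death, and makes finitely many jumps along arrows. Then $y\in\xi_t^A$ means that $A\times\{0\}$ is joined to $(y,t)$ by a path within $\HH$.

Let $\P=\int\P_\lambda\,d\P^\mu$ be the annealed law. Under $\P$, the data carried by different sites and edges are independent, and their law is invariant under lattice symmetries. Both $\P$ and $\P_\lambda$ are invariant under time shifts, and under time reversal with the arrows reversed. Let $\FF(V)$ be the $\sigma$-field generated by the data of the sites in $V$ and of the edges with at least one end in $V$. We use the following standard facts.

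\medskip\noindent\emph{Exploration.} Suppose that we look at sites and edges one at a time, each choice depending on what has been seen. Given what has been seen, the remaining data keep their original law under $\P$. We say that a procedure \emph{examines} only $U$ if it looks only at sites of $U$ and at edges with both ends in $U$. In that case the data generating $\FF(V)$ are unseen for every $V$ disjoint from $U$.

\medskip\noindent\emph{Harris' inequality.} Events that are preserved by adding arrows and deleting deaths are positively correlated under $\P_\lambda$. Their $\P_\lambda$-probabilities increase with $\lambda$, whose coordinates are independent, so they are also positively correlated under $\P$. The same holds for their complements.

\medskip\noindent\emph{Non-explosion.} For small $s$, the edges carrying an arrow during $[0,s]$ form a subcritical Bernoulli percolation under $\P$. Hence, almost surely, paths from a finite set visit only finitely many sites in bounded time. Also, an infection confined to a finite set dies out almost surely.

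\medskip\noindent\emph{Duality.} Time reversal gives $\P_\lambda(\xi^A_t\cap B\ne\emptyset)=\P_\lambda(\xi^B_t\cap A\neq\emptyset)$. So for finite $B$, the $\nu_\lambda$-probability of meeting $B$ is $\rho_\lambda(B)$. By inclusion--exclusion, (\ref{e:main}) is equivalent to
\begin{equation}\label{e:goal}
\lim_{t\to\infty}\P_\lambda(\xi^A_t\cap B\neq\emptyset)=\rho_\lambda(A)\rho_\lambda(B)\qquad\text{for all finite }B\subset\HH.
\end{equation}

\noindent\emph{Uniqueness.} Bernoulli bond percolation on $\HH$ has almost surely at most one infinite cluster, whatever its parameter. This is the Burton--Keane theorem for the half space, proved in \cite{GKN}. We need it only in Section 5, and only if $\mu(\{0\})>0$.\medskip

If $\mu\ne\delta_0$, Harris' inequality gives
\begin{equation}\label{e:origin}
\P(\xi^0\text{ survives})\ge\P(x\in\xi^0_1)\,\P(\xi^x\text{ survives}),\qquad\text{where }\P(x\in\xi_1^0)>0 .
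\end{equation}
Thus if $\P(\xi^0\text{ survives})=0$, then $\nu_\lambda=\delta_\emptyset$ almost surely and Theorem \ref{t:main} is trivial. \emph{From now on we assume that $\P(\xi^0\text{ survives})>0$.} In particular $\mu\neq\delta_0$.

\begin{lemma}\label{l:mix}
If $\P(E)>0$ and $A\subseteq\ZZ^{d+1}$ is infinite, then almost surely the translate of $E$ by some $x\in A$ occurs.
\end{lemma}
\pf Approximating $E$ by events that depend on finitely many sites and edges shows that the covariance of two translates tends to $0$ with their distance. Choose $k$ points of $A$ for which the pairwise covariances are at most $1/k$. By Chebyshev's inequality, the probability that none of these translates occurs is at most $2/(k\P(E)^2)$. Let $k\to\infty$.\qed

\begin{lemma}\label{l:escape}
Let $x\in\HH$ and $N\ge1$. Almost surely, if $\xi^x$ survives then it infects some site $y$ with $y_0\ge N$ and $|y_1|\ge N$.
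\end{lemma}
\pf Let $G$ be the event that such a site is infected, and let $\Lambda_k=\{y:\|y\|_\infty<k\}$ with $k>\|x\|_\infty$. A surviving infection leaves $\Lambda_k$, and its first exit point $(z,s)$ is $\FF(\Lambda_k)$-measurable. From $z$, take $N$ steps upward and then $N$ steps that increase $|y_1|$. This lattice path avoids $\Lambda_k$. Given $\FF(\Lambda_k)$, the infection traverses it during $[s,s+1]$ with probability at least some $c(N)>0$. So $\P(G\mid\FF(\Lambda_k))\ge c(N)$ for all large $k$, almost surely on survival. By L\'evy's zero--one law the left side tends to ${\bf 1}_G$.\qed

\section{Block conditions}

Fix an integer $n\ge1$ for the moment. For $i\in\{0,1\}$ and integers $w>n$, $h\ge1$, define the \emph{plate} and the \emph{box of size $(w,h)$}
\begin{align*}
S_i(x)&:=\{y:\ y_i=x_i,\ \|y-x\|_\infty\le n\},\\
Q_i(x;w,h)&:=\{y:\ 0<y_i-x_i\le h,\ |y_l-x_l|\le w\text{ for }l\ne i\}.
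\end{align*}
The \emph{top} of the box is the part where $y_i-x_i=h$. Its \emph{side} is the part where $|y_l-x_l|=w$ for some $l\neq i$.

The \emph{forward seed} of type $i$ with center $x$ and time $s$ is the set $S_i(x)\times[s,s+1]$. Its \emph{level} is $x_i$, and a site $y$ is \emph{beyond} that level if $y_i>x_i$. A path \emph{from the seed within $Q$} begins with an arrow from a point of the seed into $Q$, and then stays in $Q$. Such paths are determined by $\FF(Q)$. The \emph{backward seed} $S_i(x)\times[s-1,s]$ is treated in the same way with time reversed.

Let $\ptop(w,h)$ and $\pside(w,h)$ be the $\P$-probabilities that a seed is joined, within its box of size $(w,h)$, to the top and to the side, respectively. They depend on $n$, but not on $i,x,s$ or the direction of time. Clearly $\ptop$ decreases in $h$, while $\pside$ decreases in $w$ and increases in $h$. Our block condition says that flat boxes can be crossed sideways.

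\begin{prop}\label{p:block}
For every $\eta>0$ there is $n$ such that $\pside(4L,L)\ge1-\eta$ for arbitrarily large $L$.
\end{prop}

\subsection{Moving a seed}

Consider a forward seed of type $i$ with center $x$ and time $s$, and its box $Q$ of size $(w,h)$, where $w,h>2n$. A \emph{move} is specified by
\begin{itemize}
\item a direction $j\in\{0,1\}$; the move is \emph{straight} if $j=i$, and a \emph{turn} if $j\neq i$;
\item a \emph{window} $I$ of $m$ consecutive integers, contained in $(x_j+n,x_j+h]$ for a straight move and in $(x_j+n,x_j+w]$ for a turn;
\item a sign $\sigma_l=\pm1$ for each coordinate $l\notin\{i,j\}$, and a time limit $T\ge1$.
\end{itemize}
For $k\in I$, in increasing order, we do the following.

\medskip\noindent\emph{Arrival.} Look for a path from the seed within $Q$ whose first visit to the hyperplane $\{y_j=k\}$ occurs by time $s+T-1$, at a site $z$ with $\sigma_l(z_l-x_l)\ge0$ for all $l\notin\{i,j\}$. If there is one, let $(z,u)$ be the earliest such arrival.

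\medskip\noindent\emph{Trial.} Let $x'$ be the point nearest to $z$ with $x'_j=k$ and $S_j(x')\subseteq Q$. Then $z\in S_j(x')$, and $x'$ satisfies the same sign conditions as $z$. Test whether $(z,u)$ is joined within $S_j(x')$ to every point of $S_j(x')\times[u+1,u+2]$.

\medskip
The move \emph{succeeds}, and stops, at the first $k$ for which there is an arrival and the trial is positive. It then produces a forward seed of type $j$ and level $k$, with center $x'$ and time $u+1\in[s+1,s+T]$. The old seed is joined within $Q$ to every point of the new one. A move looks only at data generating $\FF(Q)$, and examines only $Q$ and the old plate. \emph{A successful move examines nothing beyond the level of the new seed.}

Moves of backward seeds are defined by time reversal. In a \emph{double move}, a forward seed and a backward seed of the same type are moved with the same direction and window, each in its own box and with its own signs. We stop at the first $k$ at which both have an arrival and a positive trial. The two new seeds then have a common level, and again nothing beyond it has been examined.

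The signs allow \emph{steering}. If $\sigma_l$ always points toward a fixed value, and the $l$th coordinate of the center starts within $w$ of that value, then it stays within $w$ of it. The boxes stay within $2w$ of it.

\begin{lemma}\label{l:move}
For every $\varepsilon>0$ there is $\eta>0$, and for every $n$ there is $m$, with the following property. If $w,h>2n$ and $\ptop(w,h)\ge1-\eta$, then for all large $T$ every straight move or straight double move in boxes of size $(w,h)$ succeeds with $\P$-probability at least $1-\varepsilon$. The same holds for turns if $\pside(w,h)\ge1-\eta$.
\end{lemma}
\pf We treat double moves; single moves are the same with one seed omitted. Put $\kappa=d2^d$ and $\eta=(\varepsilon/8)^\kappa$, where we may assume $\varepsilon<1$.

Fix $k\in I$ and one of the seeds. For a straight move, the top of the box of size $(w,k-x_j)$ is reached with probability at least $1-\eta$, and it is a union of $2^d$ symmetric orthants. For a turn, the side of the box of size $(k-x_j,h)$ is reached with probability at least $1-\eta$. It is a union of $\kappa$ symmetric pieces, one for each face and each choice of signs on that face. For each orthant or piece, consider the event that some path from the seed makes its first visit to the top, or side, there. By symmetry and Harris' inequality, each of these events fails with probability at most $\eta^{1/\kappa}=\varepsilon/8$. One of them gives the required arrival, apart from the time limit. So if $T$ is large, depending only on $\varepsilon,n,w,h$, the event $R_k$ that both seeds have an arrival at level $k$ has probability at least $1-\varepsilon/2$.

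Let $\FF_k=\FF(\{y:y_j<k\})$. The event $R_k$, the arrival points, and the outcomes at earlier levels are $\FF_k$-measurable. The trials at level $k$ use only sites and edges inside $\{y_j=k\}$, which are independent of $\FF_k$. Each trial is positive with conditional probability bounded below in terms of $n$, $d$ and $\mu$ alone. By Harris' inequality, both are positive with conditional probability at least some $\delta=\delta(n,d,\mu)>0$.

Hence the probability $f_k$ of no success before level $k$ satisfies
$$f_{k+1}\le f_k-\delta\,(f_k-\varepsilon/2).$$
The move therefore fails with probability at most $\varepsilon/2+(1-\delta)^m$. Choose $m$ with $(1-\delta)^m\le\varepsilon/2$.\qed

\subsection{Proof of Proposition \ref{p:block}}

Apply Lemma \ref{l:move} with $\varepsilon=\eta/300$, and let $\eta'\le\eta$ be a tolerance that it provides. Say that a size $(w,h)$ is \emph{top-good} if $\ptop(w,h)\ge1-\eta'$, and \emph{side-good} if $\pside(w,h)\ge1-\eta'$.

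Let $E$ be the event that some arrow from $0$ to $e_0=(1,0,\dots,0)$ during $[0,1]$ is joined within $\{y_0\ge1\}$ to sites with arbitrarily large $|y_1|$. By Lemma \ref{l:escape}, $\P(E)>0$. By Lemma \ref{l:mix} we can fix $n$ such that, with probability greater than $1-\eta'^2$, the translate of $E$ by some point of $S_0(0)$ occurs. On that event the seed $S_0(0)\times[0,1]$ is joined to the top or the side of each of its boxes. So Harris' inequality gives
$$(1-\ptop(w,h))(1-\pside(w,h))\le\eta'^2,$$
and \emph{every size is top-good or side-good}. On the same event, for each $w$, the side is reached once $h$ is large. So \emph{for each $w$, the size $(w,h)$ is side-good for all large $h$}.

If $(4L,L)$ is side-good for arbitrarily large $L$, we are done. Otherwise, take $m$ from Lemma \ref{l:move} and any large $a>2(m+n)$. Neither $(4a,a)$ nor $(16a,4a)$ is side-good. Let $b\ge4a$ be the largest integer for which $(16a,b)$ is not side-good. Then
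$$(4a,a)\text{ and }(16a,b)\text{ are top-good},\qquad(16a,b+1)\text{ is side-good}.$$
Starting from $S_0(0)\times[0,1]$, make the following moves, always with the furthest allowed window.
\begin{enumerate}
\item Make $64$ straight moves of size $(4a,a)$, steering the coordinates $l\ge1$ toward $0$. Each gains height more than $a/2$, so the final height is in $(32a,64a]$. The centers have $|x_1|\le4a$, and the boxes lie in $\{|y_1|\le8a\}$.
\item Make one turn of size $(16a,b+1)$. The new seed has type $1$, level greater than $12a-m>8a$, and a center at some height $c\in(32a,64a+b+1]$.
\item Make $208$ straight moves of size $(16a,b)$, steering the height toward $c$. Each increases $x_1$ by more than $b/2$. The boxes lie at heights in $[c-32a,c+32a]\subset(0,26b]$.
\end{enumerate}
Before each move, nothing beyond the level of the current seed has been examined. (After the turn, this is because that level exceeds $8a$.) So each move has conditional probability at least $1-\varepsilon$ of success. With probability at least $1-273\varepsilon\ge1-\eta$, the first seed is therefore joined to a site with $y_1>104b$ by a path at heights in $(0,26b]$. Such a path reaches the side of the box of size $(4L,L)$, where $L=26b$. Since $a$ was arbitrarily large, the proof is complete.\qed

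\section{Dynamic renormalization}

Fix $\varepsilon>0$ so small that $\theta:=8(40\varepsilon)^{1/16}\le1/2$. Take $\eta$ from Lemma \ref{l:move}, then $n$ from Proposition \ref{p:block}, and then $m$ from Lemma \ref{l:move}. Choose $L>2(m+n)$ with $\pside(4L,L)\ge1-\eta$, and finally an integer $T$ as in Lemma \ref{l:move}. All moves in this section are double turns of size $(4L,L)$, with the coordinates $l\ge2$ steered toward $0$.

\medskip\noindent{\bf Pairs.} Let $p=(p_0,p_1)\in\ZZ^2$ and $\{i,j\}=\{0,1\}$. A \emph{pair of type $i$ at $p$} consists of a forward seed and a backward seed of type $i$ that have a common level, and whose centers $x$ both satisfy
$$Lp_i-L<x_i\le Lp_i,\qquad |x_j-Lp_j|\le L,\qquad |x_l|\le4L\quad(l\ge2).$$
Its \emph{gap} is the time of the backward seed minus the time of the forward seed. For $c\in\{2,3\}$, the window $(L(p_j+c)-m,L(p_j+c)]$ is allowed for both seeds. A successful turn with this window produces a pair of type $j$ at $p+ce_j$, and reduces the gap by between $2$ and $2T$.

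We claim that \emph{a chain of such turns has examined nothing beyond the level of its current pair}. This is clear after at most one turn. For the induction, consider successive pairs of types $j,i,j$, the middle one being at $p$. Up to the first of them, only sites with $y_j\le Lp_j$ were examined. The next turn examines only sites with $y_j\le Lp_j+L$. The level of the third pair exceeds $Lp_j+L$, and the last turn examines nothing beyond it. This proves the claim.

\medskip\noindent{\bf Links.} To each \emph{vertex} $v=(v_1,v_2)\in(\ZZ^+)^2$ assign the point
$$p(v)=(8,0)+20v_1(2,3)+20v_2(3,2).$$
The vertices $v+(1,0)$ and $v+(0,1)$ are the \emph{children} of $v$, and $v$ is their \emph{parent}. A \emph{link} from $v$ to a child $v'$ is a chain of $40$ turns, with $c$ alternating between $2$ and $3$, that takes a pair of type $0$ at $p(v)$ to a pair of type $0$ at $p(v')$. It is abandoned if one of its turns fails.

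The intermediate points $p$ are within sup-distance $3$ of the segment $[p(v),p(v')]$. So for every site $y$ that the link examines, $(y_0,y_1)/L$ is within sup-distance $3+1+4=8$ of this segment. In particular $y\in\HH$. The inverse of the matrix with columns $(2,3)$ and $(3,2)$ has norm $1$ for the sup-norm. Hence two such segments with no common endpoint are at distance at least $20$, and \emph{links with no common endpoint examine disjoint sets}.

\medskip\noindent{\bf The construction.} Let $S=S_0(8Le_0)$, and let $t\ge200T$ be an integer. Give the vertex $(0,0)$ the pair formed by $S\times[0,1]$ and $S\times[t-1,t]$, whose gap is $t$. A vertex that has a pair is \emph{active} if the gap exceeds $80T+1$, and \emph{terminal} otherwise.

We proceed by generations, the generation of $v$ being $v_1+v_2$. Each vertex with an active parent chooses one such parent, by a fixed rule, and the link from that parent is attempted. If the link succeeds, the vertex receives the resulting pair. Otherwise the vertex is \emph{failed}. A link reduces the gap by between $80$ and $80T$. So the set $C$ of active vertices is finite, and every terminal gap lies in $(1,80T+1]$.

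Consider a link from $v$. The only link of an earlier generation that shares an endpoint with it is the one that gave $v$ its pair. By the two italicized statements above, each of its turns takes place in unexamined boxes. So, given the earlier generations, it fails with probability at most $40\varepsilon$. Links of the same generation with different parents are conditionally independent, and the two children of one parent have first coordinates of opposite parity. Therefore, for any finite set $W$ of vertices whose first coordinates have the same parity,
\begin{equation}\label{e:fail}
\P(\text{all vertices of $W$ are failed})\le(40\varepsilon)^{|W|}.
\end{equation}

Let $J_t$ be the event that $S\times[0,1]$ is joined to $S\times[t-1,t]$ within $\HH$. We can now state the main estimate, in which $t$ runs through the integers.

\begin{prop}\label{p:return}
$\displaystyle\E\Big[\limsup_{t\to\infty}\P_\lambda(J_t^c)\Big]\le2\theta.$
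\end{prop}

\pf \emph{Step 1: terminal vertices give connections.} Let $v$ be terminal. Let its forward and backward seeds have centers $x,\hat x$ and times $s,\hat s$. These centers have the same height. Choose a shortest lattice path $\pi$ from $x+e_0$ to $\hat x+e_0$. Its length is bounded in terms of $L$ and $d$, and its points $y$ have $(y_0,y_1)/L$ within distance $1$ of $p(v)$.

No site of $\pi$ has been examined. Indeed, the only attempted link with endpoint $v$ stopped below $\pi$, and all other links stay away from $p(v)$. Call $v$ \emph{bridged} if
\begin{itemize}
\item there is no death on $\pi$ during $[s,\hat s]$;
\item successive arrows lead from $x$ along $\pi$ to $\hat x+e_0$ during $[s,s+\frac12]$;
\item there is an arrow from $\hat x+e_0$ to $\hat x$ during $[\hat s-\frac12,\hat s]$.
\end{itemize}
In that case the forward seed is joined to the backward seed, and $J_t$ occurs. Recall that $1<\hat s-s\le80T+1$. So, given the whole construction, the terminal vertices are bridged independently, each with probability at least some $\beta>0$ that does not depend on $t$. Thus
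\begin{equation}\label{e:bridge}
\P(J_t^c,\text{ there are at least $r$ terminal vertices})\le(1-\beta)^r.
\end{equation}

\emph{Step 2: the contour.} The set $C$ is finite and connected, and contains $(0,0)$. Its outer boundary is a circuit $\Gamma$ of the dual lattice through $(-\frac12,-\frac12)$. Let $\ell$ be its length. Each edge of $\Gamma$ separates a vertex of $C$ inside from a point outside, and for exactly half of the edges the outside point is a child of the inside one. These children form a set $W(\Gamma)$, determined by $\Gamma$, with $\ell/4\le|W(\Gamma)|\le\ell$. Each of them is failed or terminal.

Call $\Gamma$ \emph{bad} if at least $\ell/8$ vertices of $W(\Gamma)$ are failed. At least $\ell/16$ of these then have first coordinates of the same parity. There are at most $4^\ell$ possible circuits of length $\ell$, and at most $2^\ell$ subsets of each $W(\Gamma)$. By (\ref{e:fail}),
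\begin{equation}\label{e:contour}
\P(\Gamma\text{ is bad and has length }\ell)\le8^\ell(40\varepsilon)^{\ell/16}=\theta^\ell .
\end{equation}

For $g\ge1$, let $D_{t,g}$ be the event that generation $g$ has no active vertex. Outside $D_{t,g}$ we have $\ell\ge g$, so either $\Gamma$ is bad or there are at least $g/8$ terminal vertices. By (\ref{e:bridge}) and (\ref{e:contour}),
$$\P(J_t^c\setminus D_{t,g})\le2^{1-g}+(1-\beta)^{g/8}.$$
For $g=g(t):=\lfloor t/(200T)\rfloor$, this is summable in $t$. Hence
\begin{equation}\label{e:late}
\P_\lambda(J_t^c\setminus D_{t,g(t)})\to0\qquad\text{for almost every }\lambda.
\end{equation}

\emph{Step 3: early failure does not depend on $t$.} Suppose that $t\ge200Tg$. Up to generation $g$, every gap is at least $t-80Tg>80T+1$, so no vertex is terminal. Thus $D_{t,g}$ is determined, by a rule that does not involve $t$, by the arrows and deaths in $[0,40Tg+1]$ and by those in $[t-40Tg-1,t]$ read backward from $t$. The two intervals are disjoint, so under $\P_\lambda$ the joint law of these marks does not depend on $t$. Consequently
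$$q_g(\lambda):=\P_\lambda(D_{t,g})$$
is the same for all $t\ge200Tg$, and it is nondecreasing in $g$.

On $D_{t,g}$ there is no terminal vertex at all, so $\Gamma$ is bad. By (\ref{e:contour}), $\E q_g\le\sum_{\ell\ge1}\theta^\ell\le2\theta$. By monotone convergence, $q=\lim_g q_g$ satisfies $\E q\le2\theta$. Finally, (\ref{e:late}) gives $\limsup_t\P_\lambda(J_t^c)\le q(\lambda)$ almost surely.\qed

\section{The complete convergence theorem}

Let $\KK$ be the set of sites of $\HH$ that lie in infinite clusters of edges with positive rate. By uniqueness, $\KK$ is almost surely a single cluster. A finite infection outside $\KK$ dies out, while
\begin{equation}\label{e:irr}
\P_\lambda(F\subseteq\xi_1^y)>0\qquad\text{for all }y\in\KK\text{ and all finite }F\subset\KK .
\end{equation}
Lemma \ref{l:mix} shows that almost surely $\rho_\lambda(\{x\})>0$ for some $x$. By (\ref{e:irr}), the same then holds for every $x\in\KK$. We show that almost every $\lambda$ has two further properties.

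\medskip
(a) For all $x\in\HH$ and all finite $F\subset\KK$, $\P_\lambda$-almost surely on the survival of $\xi^x$, we have $F\subseteq\xi^x_t$ for some $t$.

\medskip
(b) $\sup_F\liminf_{t\to\infty}\P_\lambda(\xi^F_t\cap F\ne\emptyset)=1$, where $F$ ranges over the finite subsets of $\KK$.

\subsection{Proof of (a)}

Call the process \emph{recurrent} if some site is infected at arbitrarily large times. By Proposition \ref{p:return} with $\theta<1/2$, with positive probability $J_t$ occurs for infinitely many $t$. Only finitely many sites are reached at time $1$ from $S\times[0,1]$. So $\P(\xi^y\text{ is recurrent})>0$ for some $y$. As in (\ref{e:origin}), it follows that $c:=\P(\xi^0\text{ is recurrent})>0$.

Let $\FF_k=\FF(\{y:y_0<k\})$ with $k>x_0$. By Lemma \ref{l:escape}, if $\xi^x$ survives then it reaches height $k$. Its first arrival $(z,s)$ at that height is $\FF_k$-measurable. The process started from $(z,s)$ within $z+\HH$ is, given $\FF_k$, a translate of $\xi^0$. Hence
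$$\P(\xi^x\text{ is recurrent}\mid\FF_k)\ge c\qquad\text{for all }k>x_0,\text{ almost surely on survival}.$$
By L\'evy's zero--one law, survival implies recurrence $\P$-almost surely. It therefore does so $\P_\lambda$-almost surely for almost every $\lambda$. A site infected at arbitrarily large times by $\xi^x$ belongs to $\KK$. Now (a) follows from (\ref{e:irr}) and the strong Markov property under $\P_\lambda$.\qed

\subsection{Proof of (b)}

Let $S$ be as in Section 4. For a finite set $F$ with $S\subseteq F\subset\HH$, let $r_\lambda(F)$ be the $\P_\lambda$-probability that some path within $\HH$ goes from $S$ to $\HH\setminus F$ during the time interval $[0,2]$. By non-explosion, $r_\lambda(F)\to0$ as $F\uparrow\HH$.

Given a real $t$, put $k=\lceil t\rceil+2$, so that $t+1\in[k-2,k-1]$. On $J_k$, consider the positions of the connecting path at times $1$ and $t+1$. Both lie in $F$, outside two events of probability $r_\lambda(F)$ each, one being the time reversal of the other. So for large $t$,
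$$\P_\lambda(\xi^F_t\cap F=\emptyset)\le\P_\lambda(J_k^c)+2r_\lambda(F).$$
It follows that
$$\inf_F\,\limsup_{t\to\infty}\P_\lambda(\xi^F_t\cap F=\emptyset)\le\limsup_{k\to\infty}\P_\lambda(J_k^c).$$
The left side does not depend on $\theta$. The right side has mean at most $2\theta$, and $\theta$ can be taken arbitrarily small. So the left side vanishes almost surely. Since $\xi^{F\setminus\KK}$ dies out, we may replace $F$ by $F\cap\KK$.\qed

\subsection{Proof of Theorem \ref{t:main}}

Let $\Omega_0$ be the set of environments with non-explosion and with all the almost sure properties stated in this section. Fix $\lambda\in\Omega_0$ and write $\rho=\rho_\lambda$. We verify (\ref{e:goal}). By duality, the sites of $B\setminus\KK$ affect neither side, so we may assume that $\emptyset\neq B\subset\KK$.

\medskip\noindent\emph{Lower bound.} Since $\rho(A)$ is the supremum of $\rho$ over the finite subsets of $A$, we may take $A$ finite. Let $F\subset\KK$ be finite. By (a), the infection from $A$ covers $F$ at some time with probability at least $\rho(A)$. Apply the strong Markov property at the first such time, then duality, and then the same argument to $B$. This gives
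\begin{align*}
\liminf_{t\to\infty}\P_\lambda(\xi^A_t\cap B\neq\emptyset)
&\ge\rho(A)\liminf_{t\to\infty}\P_\lambda(\xi^B_t\cap F\neq\emptyset)\\
&\ge\rho(A)\rho(B)\liminf_{t\to\infty}\P_\lambda(\xi^F_t\cap F\neq\emptyset).
\end{align*}
By (b), the last factor can be made arbitrarily close to $1$.

\medskip\noindent\emph{Upper bound.} Let $A$ be arbitrary, and let $E$ be the event that $\xi^x$ survives for some $x\in A$. Each $\xi^x_s$ is finite, so the conditional probability of $E$ given the marks up to time $s$ is $\rho(\xi^A_s)$. Hence $\rho(\xi^A_s)$ is a martingale that converges to ${\bf 1}_E$.

Put $c=\min_{y\in B}\rho(\{y\})\in(0,1]$. For any initial set $A'$, the martingale property and duality give
$$\P_\lambda(\xi^{A'}_t\cap B\neq\emptyset)\le\min\{\rho(A')/c,\ \P_\lambda(\xi^B_t\neq\emptyset)\}.$$
By the Markov property at time $s$,
$$\limsup_{t\to\infty}\P_\lambda(\xi^A_t\cap B\neq\emptyset)\le\E_\lambda\min\{\rho(\xi^A_s)/c,\ \rho(B)\}.$$
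As $s\to\infty$, the right side tends to $\P_\lambda(E)\rho(B)=\rho(A)\rho(B)$. This proves (\ref{e:goal}), and hence (\ref{e:main}).

\medskip
Finally, fix an infinite set $A\subseteq\HH$. The translate of the event $\{\xi^0\text{ survives}\}$ by $x\in A$ implies that $\xi^x$ survives. By Lemma \ref{l:mix}, therefore, $\rho_\lambda(A)=1=\P_\lambda(\xi^A\text{ survives})$ for almost every $\lambda$. This completes the proof of Theorem \ref{t:main}.\qed

\end{document}
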